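\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mpair}[1]{\langle\, #1\,\rangle}
\newcommand{\EMIS}{\textnormal{\bf EMIS}\xspace}
\newcommand{\MIS}{\textnormal{\bf MIS}\xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Presentation of even meet involution systems]{A short proof of the presentation of even meet involution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

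\begin{abstract}
Dos Santos, Hohlweg and Trufanov gave a finite presentation for every group generated by finitely many involutions that has a sign character and whose weak order is a complete meet-semilattice. Their proof goes through a structure theory for the irreducible cycles of the Cayley graph. We derive the presentation directly from the definitions, by one short induction on the length of a relator.

The structure of irreducible cycles then comes as a consequence of the same argument. We also give a short proof of the classification in rank~$3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A group $W$ together with a finite generating set $S$ of involutions is called an \emph{involution system}. Its \emph{weak order} $\leq_R$ is the prefix order defined by reduced words. Dos Santos, Hohlweg and Trufanov~\cite{DHT26} introduced the \emph{even meet involution systems} (\EMIS), in which all relators have even length and the weak order is a complete meet-semilattice. Coxeter systems are \EMIS by a theorem of Bj\"orner~\cite[Theorem~3.2.1]{BjBr05}, and so are cactus groups~\cite[\S3.3]{DHT26}.

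\smallskip
After recalling the definitions in \S\ref{se:IS}, we give in \S\ref{se:Presentation} a short proof of the main theorem of~\cite{DHT26}.

\begin{thm}[{Theorem~\ref{thm:presentation}; \cite[Theorem~1.1]{DHT26}}]\label{thm:1}
Let $(W,S)$ be an \EMIS. For each bounded pair $\{s,t\}$ of distinct generators, choose any reduced words $s\alpha_{s,t}$ and $t\alpha_{t,s}$ for the join $s\vee_R t$. Then $W$ has the finite presentation
$$
W=\mpair{S\mid s^2=e\ \ (s\in S),\quad s\alpha_{s,t}=t\alpha_{t,s}\ \ (\{s,t\}\text{ bounded})}.
$$
\end{thm}

The proof in \cite[\S4]{DHT26}, the only earlier one that we know, works in the cycle space of the Cayley graph over $\Z_2$. It shows in turn that irreducible cycles are isometric, that their opposite vertices are joins, that two of them never share consecutive edges, and that they are convex. It then attaches $2$-cells to these cycles and identifies their labels with join relations.

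None of these steps is needed. We cut a relator into two halves of equal length. If the halves are not reduced, a shortcut splits the relator into two shorter ones. If they are reduced, the join of their first letters splits it into one defining relation and two shorter relators. This is the whole proof; it uses no lemma and no outside result.

The use of a common multiple of the two first letters is a classical idea. It underlies the word property of Coxeter groups, due to Matsumoto~\cite{Ma64} and Tits~\cite{Ti69} (see \cite[Theorem~3.3.1]{BjBr05}), and the presentation of Gaussian monoids by Dehornoy and Paris~\cite{DePa99}. Dyer~\cite{Dy11} describes braid presentations of the same kind for groupoids that have a root system as well as semilattice weak orders. The closest argument for graphs is due to Genevois~\cite[\S3.1]{Ge22}, who uses one induction to connect geodesics and a second one to shorten arbitrary paths. He assumes a \emph{cycle condition}, whose validity for \EMIS is left open in~\cite[\S7.7]{DHT26}. Our contribution is to observe that the classical step needs only the axioms of an \EMIS, and that halving the relator makes a single induction enough.

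\smallskip
The proof of Theorem~\ref{thm:1} is complete at the end of \S\ref{se:Presentation}. The longer proof has useful by-products, and we recover them in \S\ref{se:Cycles} by looking at the relators that our induction does not split into shorter ones.

\begin{thm}[Theorem~\ref{thm:cycles}]\label{thm:2}
In the Cayley graph of an \EMIS, a cycle is irreducible if and only if it is convex. Two distinct irreducible cycles meet in at most a vertex or an edge. The labels of these cycles and the squares of the generators present the group.
\end{thm}

Apart from the irreducibility of convex cycles, these statements are in \cite[\S4.1--4.2]{DHT26}. The intersection property for convex cycles is announced in \cite[\S7.7]{DHT26} as joint work with Smirnova-Nagnibeda and Howarth. Our proof uses the fact that the cycles in question are gated. This has close analogs for mediangle graphs~\cite[Theorem~3.5]{Ge22} and, in the work of Chepoi, Genevois and Knauer, for antipodal subgraphs of apiculate partial cubes~\cite[\S3.2]{CGK25}.

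In \S\ref{se:Rank3}, we turn to the classification in rank $3$; the terminology is recalled there.

\begin{thm}[{Theorem~\ref{thm:rank3}; \cite[Theorems~1.4 and~1.6]{DHT26}}]\label{thm:3}
In rank $3$, the \EMIS, the $2$-recognizable involution systems and the quasi-Coxeter systems coincide. They form four explicit families of discrete groups of isometries of the sphere, the Euclidean plane or the hyperbolic plane.
\end{thm}

In \cite{DHT26}, this is proved by a case analysis on words, followed by an application of Poincar\'e's polyhedron theorem to each non-Coxeter family. We replace both by one recurrence, written in terms of local involutions like those used by Scott~\cite{Sc08} in the right-angled case. Finally, \S\ref{se:Further} records what our induction gives without a sign character.

%%%%%%%%%%%%%%
\section{Involution systems and their weak order}\label{se:IS}

Let $(W,S)$ be an involution system with identity $e$. Its \emph{rank} is $|S|$.

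\subsection{Words and relators}
A word $x\in S^*$ has $|x|$ letters, and $x^{-1}$ denotes its reversal. In any group where the letters square to $e$, the words $x$ and $x^{-1}$ represent inverse elements. A \emph{relator} is a word that represents $e$ in $W$. The \emph{length} $\ell(w)$ of $w\in W$ is the least number of letters in a word for $w$, and a word that attains it is \emph{reduced}.

A \emph{sign character} is a morphism $W\to\{\pm1\}$ sending each $s\in S$ to $-1$. It exists if and only if every relator has an even number of letters.

\subsection{The weak order, \MIS and \EMIS}
We write $u\leq_R w$ if some reduced word for $w$ begins with a word for $u$, that is, if
$$
\ell(w)=\ell(u)+\ell(u^{-1}w).
$$
In this case, any reduced word for $u$ followed by any reduced word for $u^{-1}w$ is a reduced word for $w$.

\begin{defi}[\cite{DHT26}]
The system $(W,S)$ is a \emph{meet involution system} (\MIS) if every nonempty subset of $W$ has a greatest lower bound for $\leq_R$. An \EMIS is a \MIS with a sign character.
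\end{defi}

A pair $\{s,t\}$ is \emph{bounded} if it has an upper bound. In a \MIS it then has a least upper bound $s\vee_R t$, namely the greatest lower bound of its upper bounds.

%%%%%%%%%%%%%%
\section{Presentation of \EMIS by joins of generators}\label{se:Presentation}

Let $(W,S)$ be an \EMIS. If $\{s,t\}\subseteq S$ is bounded, then $s\vee_R t$ has a reduced word $s\alpha_{s,t}$ beginning with $s$ and a reduced word $t\alpha_{t,s}$ beginning with $t$. We fix these words arbitrarily. For $s=t$, the word $\alpha_{s,s}$ is empty.

\begin{thm}\label{thm:presentation}
The relations $s^2=e$ for $s\in S$, and $s\alpha_{s,t}=t\alpha_{t,s}$ for the bounded pairs $\{s,t\}$ of distinct generators, form a finite presentation of $W$.
\end{thm}

\begin{ex}
The words $\alpha_{s,t}$ may involve letters other than $s$ and $t$. In the \EMIS $\mpair{a,b,c\mid a^2,b^2,c^2,(abc)^2}$ of~\cite[\S3.2]{DHT26}, the three join relations are $acb=bca$, $bac=cab$ and $abc=cba$.
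\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
There are finitely many relations, and they hold in $W$. Write $\equiv$ for equality in the group that they define. We must show that $r\equiv e$ for every relator $r$, and we use induction on $|r|$. Let $r$ be nonempty. The induction hypothesis, applied to $pq^{-1}$, says that
\begin{equation}\label{eq:IH}
p\equiv q\quad\text{whenever $p,q$ represent the same element of $W$ and $|p|+|q|<|r|$.}
\end{equation}
Since $|r|=2n$ is even, we can write $r=xy^{-1}$, where $x=sx'$ and $y=ty'$ have $n$ letters each and $s,t\in S$. The words $x$ and $y$ represent the same element $w\in W$, and we have to prove that $x\equiv y$.

\smallskip\noindent
{\bf Case $\ell(w)<n$.} Let $z$ be a reduced word for $w$. Then $x\equiv z\equiv y$ by~\eqref{eq:IH}.

\smallskip\noindent
{\bf Case $\ell(w)=n$.} Now $x$ and $y$ are reduced, so $s,t\leq_R w$ and hence $s\vee_R t\leq_R w$. Let $z$ be a reduced word for $(s\vee_R t)^{-1}w$. Then $s\alpha_{s,t}z$ and $t\alpha_{t,s}z$ are reduced words for $w$; see Figure~\ref{fig:proof}. Thus $x'$ and $\alpha_{s,t}z$ both represent $sw$ and have $n-1$ letters, so $x'\equiv\alpha_{s,t}z$ by~\eqref{eq:IH}. Likewise $y'\equiv\alpha_{t,s}z$. Therefore
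$$
x\equiv s\alpha_{s,t}z\equiv t\alpha_{t,s}z\equiv y,
$$
where the middle step is a defining relation, or is trivial if $s=t$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle,draw=black,thick,fill=blue,inner sep=1.5pt}]
\node[vertex,label=left:{$e$}] (e) at (0,0) {};
\node[vertex] (s) at (1,1) {};
\node[vertex] (t) at (1,-1) {};
\node[vertex,label=below right:{$s\vee_R t$}] (j) at (3.2,0) {};
\node[vertex,label=right:{$w$}] (w) at (7.5,0) {};
\draw[thick,red] (e) -- node[above left,black] {$s$} (s);
\draw[thick,red] (e) -- node[below left,black] {$t$} (t);
\draw[thick,red] (s) -- node[above right,black] {$\alpha_{s,t}$} (j);
\draw[thick,red] (t) -- node[below right,black] {$\alpha_{t,s}$} (j);
\draw[thick] (j) -- node[above] {$z$} (w);
\draw[thick] (s) to[bend left=22] node[above] {$x'$} (w);
\draw[thick] (t) to[bend right=22] node[below] {$y'$} (w);
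\end{tikzpicture}
\caption{Proof of Theorem~\ref{thm:presentation}. The red face is a defining relation, and the other two have perimeter $2n-2$.}
\label{fig:proof}
\end{figure}

%%%%%%%%%%%%%%
\section{Irreducible cycles of \EMIS}\label{se:Cycles}

Let $(W,S)$ be an \EMIS. Its Cayley graph $\G$ has vertex set $W$ and an edge $\{w,ws\}$ labeled $s$ for each $w\in W$ and $s\in S$. It is bipartite, with distance $d(u,v)=\ell(u^{-1}v)$. We add closed paths by adding their edges modulo~$2$.

A cycle is \emph{irreducible} if it is not a sum of shorter cycles, and \emph{convex} if it contains every geodesic between two of its vertices. Its \emph{labels} are the words read by going once around it, from any vertex and in either direction.

\begin{thm}\label{thm:cycles}
Let $\RR$ be the set of labels of the irreducible cycles of $\G$.
\begin{enumerate}
\item A cycle of $\G$ is irreducible if and only if it is convex.
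\item Two distinct irreducible cycles meet in at most a vertex or an edge.
\item At most one word of $\RR$ begins with two given letters, and
$$W=\mpair{S\mid \{s^2\mid s\in S\}\cup\RR}.$$
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[\S4.2]{DHT26}, the complex obtained by filling the irreducible cycles is said to be simply connected because these cycles generate the cycle space. On its own, that only shows that its first homology over $\Z_2$ vanishes. The proof of~(3) below supplies the missing step.
\end{rem}

\subsection{Polygons}
\begin{defi}
Let $r=s_1\cdots s_{2n}$ be a relator with $n\geq2$ and indices modulo $2n$. We call $r$ \emph{polygonal} if, for every $i$, the word $s_{i+1}\cdots s_{i+n}$ is reduced and represents $s_i\vee_R s_{i+1}$. A \emph{polygon} is a closed path $(v_i)$ in $\G$, with $v_i=v_{i-1}s_i$, that reads a polygonal relator.
\end{defi}

Every subpath of length at most $n$ of a polygon is a geodesic, so a polygon is an isometrically embedded cycle. Cutting the cyclic shift $s_{i+1}\cdots s_{i+2n}$ as in the proof of Theorem~\ref{thm:presentation} gives $x=s_{i+1}\cdots s_{i+n}$, $s=s_{i+1}$ and $t=s_i$. In the notation of that proof, which we keep, the condition at $i$ says that $\ell(w)=n$ and $w=s\vee_R t$.

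\begin{lem}\label{lem:cut}
Let $r$ be a relator of length $2n\geq4$ that is not polygonal. Then $r$ is a consequence of the squares and of shorter relators, and any closed path reading $r$ is a sum of shorter cycles.
\end{lem}

\begin{proof}
Shift $r$ to an index where the condition fails, and write $r=xy^{-1}$. If $\ell(w)<n$, the proof of Theorem~\ref{thm:presentation} derives $r$ from the shorter relators $xz^{-1}$ and $zy^{-1}$. Otherwise it derives $r$ from
$$
x'(\alpha_{s,t}z)^{-1},\qquad s\alpha_{s,t}(t\alpha_{t,s})^{-1},\qquad y'(\alpha_{t,s}z)^{-1}.
$$
These are shorter too, the middle one because $s\vee_R t<_R w$. In both cases the corresponding closed paths add up to the given one, since each auxiliary path is used twice. Finally, a closed path of length $k$ is a sum of cycles of length at most $k$.
\end{proof}

\begin{lem}\label{lem:gate}
Let $C$ be a polygon. For each $u\in W$ there is a vertex $g(u)$ of $C$ such that
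\begin{equation}\label{eq:gate}
d(u,v)=d(u,g(u))+d(g(u),v)\quad\text{for all vertices $v$ of $C$.}
\end{equation}
\end{lem}

\begin{proof}
Let $v_i$ be a vertex of $C$ farthest from $u$. As $\G$ is bipartite, both its neighbors in $C$ are closer to $u$, which means that $s_i,s_{i+1}\leq_R v_i^{-1}u$. Hence $v_i^{-1}v_{i+n}=s_i\vee_R s_{i+1}\leq_R v_i^{-1}u$, that is, $d(u,v_i)=d(u,v_{i+n})+n$. For $v$ in $C$ we obtain
$$
d(u,v)\geq d(u,v_i)-d(v,v_i)=d(u,v_{i+n})+d(v_{i+n},v).
$$
The reverse inequality is the triangle inequality, so we may take $g(u)=v_{i+n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycles}}
(1) We show that both conditions characterize polygons. An irreducible cycle is a polygon by Lemma~\ref{lem:cut}. For a convex cycle, cut any label as $xy^{-1}$. By convexity, $x$ and $y$ are exactly the reduced words for $w$. They begin with different letters, so $x=s\alpha_{s,t}z$ and $y=t\alpha_{t,s}z$. They end with different letters, so $z$ is empty. Thus a convex cycle is a polygon.

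Conversely, let $C$ be a polygon. If $u$ lies on a geodesic between vertices $v,v'$ of $C$, then \eqref{eq:gate} gives $d(v,v')\geq 2d(u,g(u))+d(v,v')$, so $u$ is in $C$. Since $C$ is isometrically embedded, it is convex.

Next, if $u$ and $u'$ are adjacent, then
$$
d(u,g(u))+d(g(u),g(u'))=d(u,g(u'))\leq 1+d(u',g(u')).
$$
Adding the symmetric inequality gives $d(g(u),g(u'))\leq1$. So $g$ sends each edge to an edge of $C$ or collapses it, and it induces a $\Z_2$-linear map on sums of edges that fixes $C$. A cycle shorter than $C$ is sent to a closed path in $C$ that misses an edge, hence to $0$. Therefore $C$ is irreducible.

\smallskip
(2) A polygon with consecutive vertices $vs,v,vt$ is, by convexity, the union of the geodesics from $v$ to $v(s\vee_R t)$. So two consecutive edges determine a polygon. If two polygons share two nonadjacent vertices, then they share a geodesic of length at least $2$, and so they are equal. Since $\G$ has no triangle, (2) follows.

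\smallskip
(3) After a translation, any word of $\RR$ is read around a polygon starting at $e$. Its first two letters determine this polygon and the direction, hence the word. The presentation follows from Lemma~\ref{lem:cut} by induction on the length of a relator, because polygonal relators lie in $\RR$ and the relators of length $2$ are the squares. \qed

%%%%%%%%%%%%%%
\section{$2$-recognizable presentations and \EMIS of rank 3}\label{se:Rank3}

Consider a presentation $\mpair{S\mid\{s^2\mid s\in S\}\cup R_0}$, and let $\RR$ be the set of cyclic shifts of the words of $R_0$ and of their reversals. The presentation is \emph{$2$-recognizable} if the words of $\RR$ have even length at least $4$, none of them contains a factor $ss$, and at most one of them begins with two given letters. This is the form of the definition given by conditions (1), (2) and (5) in \cite[\S5.2]{DHT26}.

An involution system is \emph{quasi-Coxeter} if its unlabeled Cayley graph is isomorphic to that of a Coxeter system. Such an isomorphism can be taken to preserve $e$, and it then preserves the weak order.

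\begin{thm}\label{thm:rank3}
For an involution system $(W,S)$ of rank $3$, the following are equivalent:
\begin{enumerate}
\item $(W,S)$ is an \EMIS;
\item $(W,S)$ has a $2$-recognizable presentation;
\item for some naming $S=\{a,b,c\}$, the group $W$ is presented by $a^2,b^2,c^2$ and one of the following lists, where a relator with exponent $\infty$ is omitted:
\begin{enumerate}[(i)]
\item $(abc)^{2m}$, with $1\leq m<\infty$;
\item $(abacbc)^m$, with $1\leq m<\infty$;
\item $(abac)^m,\ (bc)^n$, with $1\leq m<\infty$ and $2\leq n\leq\infty$;
\item $(ab)^m,\ (bc)^n,\ (ac)^l$, with $2\leq m,n,l\leq\infty$;
\end{enumerate}
\item $(W,S)$ is quasi-Coxeter.
\end{enumerate}
When they hold, $W$ is a discrete group of isometries of $\mathbb S^2$, $\mathbb E^2$ or $\mathbb H^2$.
\end{thm}

\subsection{Local involutions}
Fix a $2$-recognizable presentation of $(W,S)$. For $t\in S$, define $\sigma_t:S\to S$ by $\sigma_t(s)=u$ if a word of $\RR$ begins with $stu$, and $\sigma_t(s)=s$ if no word of $\RR$ begins with $st$. If a word of $\RR$ begins with $stu$, then a shift of its reversal begins with $uts$. Hence $\sigma_t^2=\mathrm{id}$, and clearly $\sigma_t(t)=t$. Every word $s_1\cdots s_{2k}$ of $\RR$, extended periodically, satisfies
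\begin{equation}\label{eq:rec}
s_{i+1}=\sigma_{s_i}(s_{i-1}).
\end{equation}

For any word $x=s_1\cdots s_j$, set $\sigma_x=\sigma_{s_1}\circ\cdots\circ\sigma_{s_j}$ and
$$
f(x)=t_1\cdots t_j,\qquad\text{where }t_i=\sigma_{s_1\cdots s_{i-1}}(s_i).
$$
The $s_i$ can be recovered one at a time from the $t_i$, so $f$ is a length-preserving bijection of $S^*$. With permutations of $S$ acting on words letter by letter, we have
\begin{equation}\label{eq:cocycle}
f(xy)=f(x)\,\sigma_x(f(y)).
\end{equation}

Let $\RR^+=\RR\cup\{ss\mid s\in S\}$. Let $M(s,t)$ be half the length of the word of $\RR^+$ that begins with $st$, or $\infty$ if there is none. Then $M$ is a Coxeter matrix. We denote by $\overline W$ its Coxeter group, whose defining relators are the words of
$$
\A=\{(st)^{M(s,t)}\mid s,t\in S,\ M(s,t)<\infty\}.
$$

\begin{lem}\label{lem:untwist}
Assume that $|S|=3$. Then each $\sigma_t$ preserves $M$, we have $\sigma_r=\mathrm{id}$ for all $r\in\RR^+$, and $f$ induces an isomorphism from the Cayley graph of $W$ to that of $\overline W$.
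\end{lem}

\begin{proof}
If $\sigma_t\neq\mathrm{id}$, it exchanges the other two letters $s$ and $u$. Then a word of $\RR$ begins with $stu$, so $M(s,t)=M(t,u)$. Thus $\sigma_t$ preserves $M$.

Let $r=s_1\cdots s_{2k}\in\RR$. Extend it periodically and define $t_i$ as above for all $i\geq1$. For $i\geq2$, \eqref{eq:rec} gives
$$
t_{i+1}=\sigma_{s_1\cdots s_{i-1}}(s_{i-1})=\sigma_{s_1\cdots s_{i-2}}(s_{i-1})=t_{i-1}.
$$
Hence $f(r)=(t_1t_2)^k$ and $\sigma_r(t_i)=t_{i+2k}=t_i$. So $\sigma_r$ fixes the two distinct letters $t_1=s_1$ and $t_2=\sigma_{s_1}(s_2)$, and it is the identity. We also have $f(ss)=ss$ and $\sigma_{ss}=\mathrm{id}$. The map $(s_1,s_2)\mapsto(t_1,t_2)$ is a permutation of $S\times S$ that preserves $M$, so $f(\RR^+)=\A$.

For $r\in\RR^+$, \eqref{eq:cocycle} now gives
$$
f(xry)=f(x)\,\sigma_x(f(r))\,\sigma_x(f(y)),
$$
and $\sigma_x(f(r))$ runs through $\A$ as $r$ runs through $\RR^+$. So two words differ by the insertion of a word of $\RR^+$ if and only if their images differ by the insertion of a word of $\A$. Since both sets contain the squares, these insertions generate equality in $W$ and in $\overline W$ respectively. Therefore $f$ induces a bijection $W\to\overline W$. As $f(xs)=f(x)\sigma_x(s)$, it maps the neighbors of each vertex onto the neighbors of its image.
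\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank3}}
Theorem~\ref{thm:cycles} shows that (1) implies (2), and Lemma~\ref{lem:untwist} shows that (2) implies (4). A Coxeter system has a bipartite Cayley graph, and its weak order is a complete meet-semilattice~\cite[Theorem~3.2.1]{BjBr05}. So (4) implies (1). The presentations in (3) are $2$-recognizable by inspection.

To see that (2) implies (3), note that each $\sigma_t$ is the identity or the transposition fixing $t$. Up to renaming the letters, there are four cases. In each one, we run \eqref{eq:rec} from every pair of distinct letters and find the following periods, up to shift and reversal.
\begin{center}
\smallskip
\begin{tabular}{lcccc}
\toprule
letters $t$ with $\sigma_t\neq\mathrm{id}$ & $a,b,c$ & $a,c$ & $a$ & none\\
\midrule
periods & $abc$ & $abacbc$ & $abac,\ bc$ & $ab,\ bc,\ ac$\\
\bottomrule
\end{tabular}
\smallskip
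\end{center}
Up to shift and reversal, each word of $\RR$ is a power of a period, and at most one power of each period occurs. In the first three cases some word of $\RR$ involves all three letters, so the first period does occur. Since lengths are even and at least $4$, the four columns give (i)--(iv).

For the last assertion, let $D$ be the group of permutations of $S$ that preserve $M$. By Lemma~\ref{lem:untwist} and \eqref{eq:cocycle}, the map $x\mapsto(f(x),\sigma_x)$ induces an injective morphism $W\to\overline W\rtimes D$. We now use the classical realization of triangle groups (see \cite[Chapter~7]{Ra06}): $\overline W$ is generated by the reflections in the sides of a triangle with angles $\pi/M(s,t)$, $s\neq t$, in $\mathbb S^2$, $\mathbb E^2$ or $\mathbb H^2$, and it acts simply transitively on the tiles of the resulting locally finite tiling. Here a zero angle means an ideal vertex, and the angles $\pi/2,\pi/2,0$ mean a Euclidean half-strip. The group $D$ acts faithfully by symmetries of this triangle, permuting its sides as it permutes $S$. Hence $\overline W\rtimes D$, and with it $W$, acts faithfully and discretely by isometries. \qed

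%%%%%%%%%%%%%%
\section{Further Works and Open Problems}\label{se:Further}

The problem of presenting a \MIS without a sign character is raised in~\cite{DHT26}. In the proof of Theorem~\ref{thm:presentation}, the sign character serves only to make $|r|$ even, so the induction step applies to the even relators of any \MIS. If a relator of length $2n+1$ has a cyclic factor of length $n$ that is not reduced, then a reduced word for that factor splits it into two shorter relators. Hence every \MIS is presented by the relations of Theorem~\ref{thm:presentation} together with the labels of the isometrically embedded odd cycles of its Cayley graph. This argument does not settle the following question.

\begin{question}
Do finitely many of these odd cycles always suffice? Equivalently, is the group of every \MIS finitely presented?
\end{question}

\end{document}
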